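\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheoremstyle{preview}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ #3}}
\theoremstyle{preview}
\newtheorem*{announced}{Theorem}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFCm}{\mathrm{ZFC}^-}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}{\mathbb P}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\cf}{cf}
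\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{ZFC without Power Set inside a Cohen extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gitman and Matthews showed that if $2^\kappa=\kappa^+$, then every extension $V[G]$ by $\Add(\kappa,1)$ has a submodel of $\ZFCm$ ($\ZFC$ without power set) in which the scheme of dependent choices holds at length $\kappa$ and fails at $\kappa^{++}$, and already at $\kappa^+$ if $V=L$. For every ground model and every regular $\kappa$, we determine the cardinals of $V[G]$ at which the scheme can first fail in a model of $\ZFCm$ between $V$ and $V[G]$. They are exactly the regular $\delta$ with $\omega_1\leq\delta\leq\kappa^+$.

For uncountable $\kappa$ we can also prescribe how small the proper classes of the model are. For example, there can be a proper class all of whose subsets are countable. Under GCH we find all possible combinations of these two invariants. For $\kappa=\omega$, all intermediate models without power set have the same theory. The lower bound on $\delta$ comes from a theorem of $\ZFCm$: the reflection principle holds unless the subsets of some set surject onto every non-zero ordinal.
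\end{abstract}

\maketitle

\section{Introduction}

\noindent The theory $\ZFCm$ consists of extensionality, pairing, union, infinity, the schemes of foundation, separation and collection, and the assertion that every set can be well-ordered. See \cite{GHJ} for a discussion of this choice of axioms. Its models need not be stratified by a hierarchy of sets, and so choice for sets does not automatically extend to dependent choices along a class relation.

\begin{definition}
For an ordinal $\gamma$, the \emph{$\DC_\gamma$-scheme} says, for each formula $\varphi$ and parameter $b$, that if $\forall x\exists y\,\varphi(x,y,b)$, then some function $f$ with domain $\gamma$ satisfies $\varphi(f\res\rho,f(\rho),b)$ for all $\rho<\gamma$. For a transitive $W\models\ZFCm$, let $\dc(W)$ be the least $\gamma$, if there is one, for which this scheme fails in $W$.
\end{definition}

\noindent The scheme fails at some length whenever a proper class is too small. A class is \emph{big} if it surjects onto every non-zero ordinal. By collection and well-ordering, this is the same as saying that every ordinal injects into it.

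\begin{definition}
The \emph{width} of a class which is not big is the supremum of the cardinalities of its subsets. For a transitive $W\models\ZFCm$, let $\wid(W)$ be the least width, if there is one, of a proper class of $W$. Classes are always definable with parameters.
\end{definition}

\noindent Zarach \cite{Zarach} obtained models of $\ZFCm$ as unions of chains of forcing extensions, and Matthews \cite{Matthews} used a union model to show that $\mathcal P(\omega)$ can be a proper class without being big. Gitman and Matthews \cite[Theorems 3.6 and 4.6]{GM} proved the following separation theorem. If $\kappa$ is regular and $2^\kappa=\kappa^+$, then every extension of $V$ by $\Add(\kappa,1)$ has a transitive submodel $W\supseteq V$ of $\ZFCm$ which satisfies the $\DC_\kappa$-scheme, but not the $\DC_{\kappa^{++}}$-scheme, and in which $\mathcal P(\kappa)$ is a proper class that does not surject onto $\kappa^{++}$. If $V=L$, then the $\DC_{\kappa^+}$-scheme fails as well.

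That theorem concerns one particular submodel. We ask what is possible for all of them.

\begin{definition}
Given a forcing extension $V[G]$ of $V\models\ZFC$, an \emph{intermediate model} will mean a transitive $W\models\ZFCm$ with $V\subseteq W\subseteq V[G]$ \emph{in which the power set axiom fails}. We do not require $W$ to be definable in $V[G]$.
\end{definition}

\begin{announced}[\ref{th:main}]
Suppose that $V\models\ZFC$, $\kappa$ is regular, and $G\subseteq\Add(\kappa,1)$ is $V$-generic. Let $\delta$ and $\lambda$ be infinite cardinals of $V[G]$, and compute all cardinal arithmetic there.
\begin{enumerate}
\item There is an intermediate model $W$ with $\dc(W)=\delta$ if and only if $\delta$ is regular and $\omega_1\leq\delta\leq\kappa^+$.
\item Suppose that $\kappa>\omega$ and that $\lambda$ is not strictly between $\kappa$ and $2^\kappa$. There is an intermediate model $W$ with $\dc(W)=\delta$ and $\wid(W)=\lambda$ if and only if
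\[
\delta\text{ is regular},\qquad \omega_1\leq\delta\leq\kappa^+,\qquad \delta\leq\lambda^+,\qquad \lambda\leq 2^\kappa.
\]
\end{enumerate}
The models can be taken to be definable in $V[G]$, with the same cardinals and cofinalities as $V[G]$.
\end{announced}

\noindent Part (1) makes no assumption on the ground model, and it includes first failures at inaccessible cardinals. Part (2) is a complete classification whenever $2^\kappa=\kappa^+$ in $V[G]$. Otherwise it leaves open the widths strictly between $\kappa$ and $2^\kappa$. Taking $\lambda=\omega$ and $\kappa$ large, we get a model of $\ZFCm$ which agrees with $V$ up to any given rank and has a proper class with no uncountable subset. Taking $\delta=\omega_1$ and $\lambda=2^\kappa$, we get a failure of the $\DC_{\omega_1}$-scheme although every proper class surjects onto $2^\kappa$.

For a single Cohen real there is only one possibility.

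\begin{announced}[\ref{th:cohen}]
Suppose that $V\models\ZFC$ and $G\subseteq\Add(\omega,1)$ is $V$-generic. Then every intermediate model $W$ has $\dc(W)=\omega_1$ and $\wid(W)=2^\omega$. Any two intermediate models satisfy the same formulas about their common elements.
\end{announced}

\noindent The length $\omega$ is of special interest, since over $\ZFCm$ the $\DC_\omega$-scheme is equivalent to the reflection principle \cite{FGK}. Friedman, Gitman and Kanovei \cite{FGK} showed that it can fail, and Gitman and Matthews \cite[Section 5]{GM} used class forcing to make it fail in a model containing all the ordinals. We show that set forcing could not have achieved this.

\begin{announced}[\ref{th:reflection}]
Over $\ZFCm$, if there is no set $x$ such that $\mathcal P(x)$ is big, then the $\DC_\omega$-scheme holds. In particular, it holds in every transitive model of $\ZFCm$ which is contained in a transitive model of $\ZF$ with the same ordinals.
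\end{announced}

\noindent Several ideas in the proofs come from earlier work. The rank argument for Theorem~\ref{th:reflection} adapts Jensen's proof that choice for well-ordered families implies $\DC$ (see \cite[Chapter 8]{JechAC}). The upper bound on $\delta$ uses an argument of Blass \cite{Blass}, in the form given in \cite{GM}. Our models are unions of chains, like Zarach's, but the chain is built from the initial segments of a homogeneous linear order. The homogeneity that gives collection is the property that Zapletal \cite{Zapletal} calls having cofinal orbits; the bounded subsets of $\mathbb Q$ are one of his examples. Related arguments appear in urelement set theory \cite{HY,Yao}. To make the order visible inside the model, we put into the model a homogeneous tree through which the generic is a branch. This is in the spirit of Kunen's factorization of $\Add(\kappa,1)$ into adding a Suslin tree and then a branch \cite{Kunen}.

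\section{Preliminaries}

\subsection{Dependent choice and width}

\begin{lemma}\label{lem:basic}
Let $W\models\ZFCm$ be transitive with no largest cardinal. If $\dc(W)$ exists, then it is a regular cardinal of $W$. If $\wid(W)$ exists, then $\dc(W)$ exists and is at most the successor of $\wid(W)$ in $W$.
\end{lemma}

\begin{proof}
Work in $W$. The ordinal $\gamma=\dc(W)$ is clearly a limit. Suppose that $\cf\gamma<\gamma$, and fix a cofinal sequence $\la\gamma_i\mid i<\cf\gamma\ra$ and a total relation. By the minimality of $\gamma$, every sequence of dependent choices of length less than $\gamma$ extends to one whose length is in $[\gamma_i,\gamma)$. A chain of fewer than $\cf\gamma$ such sequences has a union of length less than $\gamma$. So the $\DC_{\cf\gamma}$-scheme gives a chain whose union has length $\gamma$. This proves the $\DC_\gamma$-scheme, a contradiction.

The second statement is \cite[Proposition 2.3]{GM}: the $\DC_\gamma$-scheme lets us choose $\gamma$ distinct elements of any proper class.
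\end{proof}

\noindent Note also that a class which maps onto an unbounded class of ordinals is big. In particular, every class with elements of unbounded rank is big.

\subsection{Intermediate models}\label{sub:intermediate}

Let $\p\in V$ be a poset of size at most $\mu\geq\omega$, let $\mathbb B$ be its Boolean completion, and let $G$ be $V$-generic. We use the following standard facts (see \cite{Grigorieff} and \cite[Chapter 15]{Jech}). For a set of ordinals $y\in V[G]$, the least model $V[y]$ of $\ZFC$ containing $V$ and $y$ is the union of the models $L[a,y]$, where $a$ ranges over the sets of ordinals in $V$. It has the form $V[G\cap\mathbb D]$ for a complete subalgebra $\mathbb D$ of $\mathbb B$, and $V[G]$ is a generic extension of it by a suborder of $\p$. We use the same notation when $y$ is a subset of any ground model set, coding it by a bijection in $V$. The class $V$ is definable with parameters in $V[G]$, by the theorem of Laver and Woodin \cite{Laver}.

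Every complete subalgebra $\mathbb D$ of $\mathbb B$ has a dense subset of size at most $\mu$, consisting of the least elements of $\mathbb D$ above the various $p\in\p$. Hence every $V[y]$ is generated over $V$ by a subset of $\mu$.

\begin{lemma}\label{lem:union}
Every intermediate model $W$ is the directed union of the models $V[y]$ for $y\in W\cap\mathcal P(\mu)$. Moreover, $\mathcal P(\mu)$ is a proper class of $W$.
\end{lemma}

\begin{proof}
If $a,y\in W$ are sets of ordinals, then $L[a,y]\subseteq W$ by the absoluteness of constructibility. So $V[y]\subseteq W$. Conversely, by well-ordering its transitive closure, we can code any element of $W$ by a set of ordinals in $W$. This gives the first statement. If $\mathcal P(\mu)^W$ were a set in $W$, it would belong to one of these models $V[y]$, and then $W=V[y]$ would satisfy the power set axiom.
\end{proof}

\subsection{Linear orders}

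Products of linear orders are ordered lexicographically, so that $J\times K$ consists of $J$ many copies of $K$. We use Lindenbaum's theorem: if $X$ is isomorphic to an initial segment of $Y$, and $Y$ is isomorphic to a final segment of $X$, then $X\cong Y$ (see \cite[Chapter 1]{Rosenstein}). The next proof starts from the usual solution of $K\cong J\times K$ by eventually constant sequences; see \cite{Ervin} for the theory of this equation.

\begin{lemma}\label{lem:order}
Let $\delta$ be regular and uncountable, and let $\nu$ be an infinite cardinal with $\delta\leq\nu^+$. There are linear orders $J$ and $K$ of size $\nu$ with the following properties.
\begin{enumerate}
\item $(\gamma+1)\times K\cong K$ for every $\gamma<\delta$.
\item For each $j\in J$ there is a partition $K=K_j^-+K_j+K_j^+$ into three consecutive copies of $K$, such that $K_j\subseteq K_{j'}^-$ whenever $j<j'$.
\item $K$ has no strictly increasing $\delta$-sequence in any forcing extension in which $\delta$ is regular.
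\end{enumerate}
\end{lemma}

\begin{proof}
For $\rho\leq\nu$, let $J_\rho$ have order type $\rho+1$ if $\rho<\delta$, and let it be a single point otherwise. Let $J$ be the sum of the $J_\rho$ in \emph{decreasing} order of $\rho$. Fix a point of $J$, and let $K\subseteq J^\omega$ consist of the sequences which are eventually equal to that point, ordered lexicographically. Both orders have size $\nu$, and splitting off the first coordinate shows that $K\cong J\times K$. By Lindenbaum's theorem,
\begin{equation}\label{eq:absorb}
K\cong P+K+Q\quad\text{implies}\quad P+K\cong K\cong K+Q.
\end{equation}

(1) First let $0<\gamma<\delta$ with $\gamma\leq\nu$. Since $J$ has a convex copy of $\gamma+1$, we have $K\cong P+K+R+K+Q$, where $K+R+K=(\gamma+1)\times K$. Two applications of \eqref{eq:absorb} remove $P$ and $Q$. In particular, $K+K\cong K$.

For $\nu<\gamma<\delta$ we use induction. The successor case follows from $K+K\cong K$. If $\gamma$ is a limit, then $\rho=\cf\gamma\leq\nu$. Choose a continuous increasing sequence $\la\gamma_i\mid i\leq\rho\ra$ from $0$ to $\gamma$ in which each $\gamma_{i+1}$ is a successor. By induction, $[\gamma_i,\gamma_{i+1})\times K\cong K$. Thus $(\gamma+1)\times K\cong(\rho+1)\times K\cong K$.

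(2) Identify $K$ with $J\times K$, divide $\{j\}\times K$ into three consecutive copies of $K$, and let $K_j$ be the middle one. The parts of $J\times K$ below and above $K_j$ are isomorphic to $K$ by \eqref{eq:absorb}.

(3) An increasing $\delta$-sequence in $J$ would eventually stay in one $J_\rho$, which is too short. By regularity, every weakly increasing $\delta$-sequence in $J$ is therefore eventually constant. By induction the same holds for each $J^n$. Finally, $K$ is the union of countably many copies of orders $J^n$, and $\cf\delta>\omega$.
\end{proof}

\section{Bounds for arbitrary submodels}

\begin{theorem}\label{th:reflection}
Over $\ZFCm$, if there is no set $x$ such that $\mathcal P(x)$ is big, then the $\DC_\omega$-scheme holds. In particular, it holds in every transitive model of $\ZFCm$ which is contained in a transitive model of $\ZF$ with the same ordinals.
\end{theorem}

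\begin{proof}
Let $R_\alpha$ be the class of sets of rank less than $\alpha$. We first show by induction that no $R_\alpha$ is big. By replacement, fix an ordinal $\theta$ which does not inject into any $R_\beta$ with $\beta<\alpha$, and let $B\subseteq R_\alpha$ be a set. If $\alpha=\beta+1$, then $\bigcup B\subseteq R_\beta$ injects into $\theta$, so $B$ injects into $\mathcal P(\theta)$. If $\alpha$ is a limit, well-order $B$. Each $B\cap R_\beta$ has order type less than $\theta$, so $B$ injects into $\alpha\times\theta$, and hence into $\mathcal P(\alpha\times\theta)$. In either case the hypothesis shows that $R_\alpha$ is not big.

Now let $T$ be the class tree of finite sequences of dependent choices along a total relation. For $s\in T$, let $r(s)$ be the least rank of an immediate successor of $s$ in $T$. Since $R_\alpha$ is not big, $r$ is bounded on $T\cap R_\alpha$ for every $\alpha$. Closing under these bounds in $\omega$ steps, we find $\alpha>0$ such that every node of $T'=T\cap R_\alpha$ has an immediate successor in $T'$.

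Suppose that $T$ has no infinite branch. Every set $S\subseteq T'$ is well-orderable, so it is well-founded under reverse extension and has a rank function $\rk_S$. We claim that for every ordinal $\rho$ and every $s\in T'$, there is a set $S\subseteq T'$ with $s\in S$ and $\rk_S(s)\geq\rho$. Assume this below $\rho$, and let $s'\in T'$ be an immediate successor of $s$. By collection, there is a set of subsets of $T'$ containing a witness for $s'$ and $\rho'$ for each $\rho'<\rho$. Let $S$ be its union together with $s$. Ranks do not decrease on passing to a larger set, so $\rk_S(s)\geq\rho$.

The range of $\rk_S$ is an ordinal, so the claim shows that $R_\alpha$ is big. This contradiction proves the first statement. For the second, the Hartogs number of $\mathcal P(x)$ in the model of $\ZF$ cannot inject into $\mathcal P(x)$ in the submodel.
\end{proof}

\noindent For the upper bound we apply Blass's argument. A single ground model parameter takes the place of the assumption $V=L$ in \cite{GM}.

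\begin{theorem}\label{th:upper}
Suppose that $V[G]$ is an extension of $V\models\ZFC$ by a poset of size at most $\mu\geq\omega$. Then every intermediate model $W$ satisfies
\[
\omega<\dc(W)\leq(\mu^+)^V\qquad\text{and}\qquad \wid(W)\leq|\mathcal P(\mu)|^{V[G]}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th:reflection} and Lemma~\ref{lem:union}, it remains only to refute the $\DC_{\mu^+}$-scheme in $W$, where $\mu^+$ is computed in $V$. Let $\mathbb B$ be the Boolean completion of the poset. Fix a set of ordinals $a\in V$ such that $L[a]$ contains $\mathbb B$, $\mathcal P(\mathbb B)^V$, and all functions $\mu^+\times\mu\to\mathbb B$ of $V$.

Identify sequences of subsets of $\mu$ with sets of pairs of ordinals. If $x\in W$ is such a sequence, then $\mathcal P(\mu)\cap L[a,x]$ is a set in $W$. So, by Lemma~\ref{lem:union}, $W$ has a subset of $\mu$ outside $L[a,x]$. The $\DC_{\mu^+}$-scheme would therefore give a sequence $y=\la y_\xi\mid\xi<\mu^+\ra$ of subsets of $\mu$ such that $y_\xi\notin L[a,y\res\xi]$ for all $\xi$.

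Take a name for $y$, and let $b(\xi,\alpha)$ be the Boolean value of $\check\alpha\in\dot y_\xi$. In $V$, let $\mathbb D_\xi$ be the complete subalgebra generated by the range of $b\res(\xi\times\mu)$. By the $\mu^+$-cc, $\mathbb D=\bigcup_{\xi<\mu^+}\mathbb D_\xi$ is a complete subalgebra. It has a dense subset of size at most $\mu$, so $\mathbb D=\mathbb D_\xi$ for some $\xi$. From $b$ and $y\res\xi$ we can tell which generators of $\mathbb D_\xi$ are in $G$. By recursion through complements and ground model joins, we then recover $G\cap\mathbb D$ in $L[a,y\res\xi]$. Hence $y_\xi=\{\alpha\mid b(\xi,\alpha)\in G\}$ belongs to $L[a,y\res\xi]$, a contradiction.
\end{proof}

\section{Submodels of the extension by a Cohen real}

\noindent Every extension by a Cohen real has a definable intermediate model, namely Zarach's union model (see \cite[Section 3]{GM}). We show that all the others are elementarily equivalent to it. The proof extends the homogeneity argument behind Zarach's elementarity lemma \cite[Lemma 3.2]{GM}.

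\begin{theorem}\label{th:cohen}
Suppose that $V\models\ZFC$ and $G\subseteq\Add(\omega,1)$ is $V$-generic. Then every intermediate model $W$ has $\dc(W)=\omega_1$ and $\wid(W)=2^\omega$. Any two intermediate models satisfy the same formulas about their common elements.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:basic} and Theorem~\ref{th:upper} give $\dc(W)=\omega_1$ and $\wid(W)\leq2^\omega$. Let $\mathcal M$ be the family of models $V[y]$ for reals $y\in W$. By Lemma~\ref{lem:union}, it is directed, has union $W$, and has no largest element. If $M\in\mathcal M$, then $V[G]$ is an extension of $M$ by a countable poset. So every $M[y]\subseteq V[G]$ other than $M$ is a proper extension of $M$ by a complete Boolean algebra with a countable dense subset, and is therefore an extension by a Cohen real.

Define a translation $\varphi\mapsto\varphi^*$ which fixes atomic formulas, commutes with the connectives, and sends $\exists y\,\psi(\vec x,y)$ to the assertion that $\Add(\omega,1)$ forces $\exists y\,\psi^*(\check{\vec x},y)$. Cohen forcing is weakly homogeneous and equivalent to its square, so each $\varphi^*$ is absolute between a model of $\ZFC$ and its Cohen extensions.

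We show by induction that for $\vec a\in M\in\mathcal M$, we have $W\models\varphi(\vec a)$ if and only if $M\models\varphi^*(\vec a)$. Let $\varphi$ be $\exists y\,\psi$. A witness in $W$ lies in some $M'\in\mathcal M$ properly containing $M$. Then $M'\models\exists y\,\psi^*(\vec a,y)$, and homogeneity gives $M\models\varphi^*(\vec a)$. Conversely, if $M\models\varphi^*(\vec a)$, then any such $M'$ has an element $y$ with $M'\models\psi^*(\vec a,y)$, and so $W\models\psi(\vec a,y)$. It follows that $W\models\varphi(\vec a)$ if and only if $V[G]\models\varphi^*(\vec a)$, which proves the last statement of the theorem.

Finally, let $\varphi(x,b)$ define a proper class $C$ of $W$, with $b\in M\in\mathcal M$. If $C\subseteq M$, then $C$ has unbounded rank and is big. Otherwise there are a Cohen real $c\in W$ over $M$, a name $\dot x\in M$ and a condition $p\in2^{<\omega}$ forcing $\dot x\notin M$ and $\varphi^*(\dot x,\check b)$. Fix in $M$ an almost disjoint family of $2^\omega$ infinite subsets of $\omega$. For $u$ in the family, let $c_u$ be $p$ followed by the values of $c$ on $u$. Each $c_u$ is Cohen over $M$, and $M[c_u]\cap M[c_{u'}]=M$ for $u\neq u'$, since these models are generated by disjoint parts of $c$. The values $\dot x^{c_u}$ are thus distinct elements of $C$, and they form a set in $M[c]\subseteq W$.
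\end{proof}

\section{Union models along a linear order}\label{sec:construction}

\noindent Until Theorem~\ref{th:main}, suppose that $V\models\ZFC$ and that in $V$:
\begin{itemize}
\item $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$;
\item $\lambda$ is an infinite cardinal, and either $\lambda\leq\kappa$ or $\lambda=2^\kappa$;
\item $\delta$ is regular, $\omega_1\leq\delta\leq\kappa^+$ and $\delta\leq\lambda^+$.
\end{itemize}
Take $J$ and $K$ from Lemma~\ref{lem:order} with $\nu=\min(\lambda,\kappa)$. Let $\Theta=\delta$ if $\delta\leq\kappa$, and let $\Theta$ be the ordinal product $\kappa\cdot\kappa$ if $\delta=\kappa^+$. Put
\[
I=\Theta\times K,\qquad X_\xi=\xi\times K\quad(\xi<\Theta).
\]
Then $\Theta\leq\delta$, $|I|\leq\kappa$ and $|X_\xi|\leq\nu$. Also $\xi+\gamma<\Theta$ whenever $\xi<\Theta$ and $\gamma<\delta$ is a cardinal.

\begin{lemma}\label{lem:group}
There is a group $\Gamma$ of at most $\kappa$ order automorphisms of $I$ with the following property. If $\xi+1<\eta<\Theta$ and $\eta$ is a successor, then there are $\pi_j\in\Gamma$, for $j\in J$, such that
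\begin{enumerate}
\item $\pi_j$ is the identity on $X_\xi$, and $\pi_j[X_\eta]\subseteq X_{\xi+1}$;
\item $\pi_j[X_\eta]\subseteq\pi_{j'}[X_{\xi+1}]$ whenever $j<j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_j$ map the consecutive intervals
\[
X_{\xi+1}\setminus X_\xi,\qquad X_\eta\setminus X_{\xi+1},\qquad X_{\eta+1}\setminus X_\eta
\]
isomorphically onto
\[
\{\xi\}\times K_j^-,\qquad \{\xi\}\times K_j,\qquad (\{\xi\}\times K_j^+)\cup(X_{\eta+1}\setminus X_{\xi+1}),
\]
and let it be the identity elsewhere. This is possible because all six orders are isomorphic to $K$, by Lemma~\ref{lem:order}. Let $\Gamma$ be generated by one such map for each triple $(\xi,\eta,j)$.
\end{proof}

\noindent We force with $\p=\Gamma^{<\kappa}$, ordered by end-extension. This poset is separative, atomless, ${<}\kappa$-closed and of size $\kappa$, so it is forcing equivalent to $\Add(\kappa,1)$. It preserves cardinals, cofinalities and the value of $2^\kappa$. We identify a generic filter with its union $\sigma=\la\sigma_\beta\mid\beta<\kappa\ra$, write $\dot\sigma$ for its canonical name, and write $\dot x^\sigma$ for the value of a name $\dot x$.

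The width of the model will be controlled by the following definition.

\begin{definition}
Let $f$ be a function on an ordinal. If $\lambda\leq\kappa$, call $f$ \emph{simple} if its domain is a union of finitely many intervals on each of which $f$ is constant. If $\lambda=2^\kappa$, call $f$ \emph{simple} if its range is finite.
\end{definition}

\noindent In both cases, simple functions have finite range, and pointwise combinations of finitely many simple functions are simple. A function on $\kappa$ is simple if and only if all of its proper initial segments are, since a failure of simplicity is witnessed by countably many arguments.

Let $H$ be the group of simple functions $h\colon\kappa\to\Gamma$ in $V$, under pointwise composition, and write $\supp h=\{\beta\mid h_\beta\neq\id\}$. For $\gamma<\kappa$ and $\pi\in\Gamma$, let $h^{\gamma,\pi}\in H$ have value $\id$ below $\gamma$ and value $\pi$ from $\gamma$ on. Pointwise multiplication on the right by $h\in H$ is an automorphism of $\p$. So if $\sigma$ is generic, then so is $\sigma h=\la\sigma_\beta h_\beta\mid\beta<\kappa\ra$, and $V[\sigma h]=V[\sigma]$. Define the tree
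\[
t(\sigma)=\{p\in\p\mid\la\sigma_\beta^{-1}p_\beta\mid\beta<\len p\ra\text{ is simple}\}.
\]
Clearly $t(\sigma h)=t(\sigma)$ for all $h\in H$.

A \emph{slalom} is a sequence $S=\la S_\beta\mid\beta<\kappa\ra\in V$ of subsets of a single $X_\xi$. We identify $X_\xi$ with the constant slalom. For $h\in H$, let $hS=\la h_\beta[S_\beta]\mid\beta<\kappa\ra$. This is again a slalom, because $h$ has finite range and automorphisms preserve boundedness. We say that $h$ \emph{fixes} $S$ if every $h_\beta$ is the identity on $S_\beta$. Put
\[
\sigma|S=\{(\beta,i,\sigma_\beta(i))\mid\beta<\kappa,\ i\in S_\beta\},\qquad W_S(\sigma)=V[t(\sigma),\sigma|S].
\]
We abbreviate $W_{X_\xi}(\sigma)$ to $W_\xi(\sigma)$. Our model is
\[
W(\sigma)=\bigcup_{\xi<\Theta}W_\xi(\sigma).
\]
These classes are uniformly definable in $V[\sigma]$. We omit $\sigma$ when it is understood.

For a set of ordinals $a\in V$ and an ordinal $\rho$, fix a name for the $\rho$-th element in the canonical well-order of $L[a,t(\dot\sigma),\dot\sigma|S]$. Call these names \emph{$S$-names}. Their values are exactly the elements of $W_S(\sigma)$.

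\begin{lemma}\label{lem:symmetry}
Let $\sigma$ be generic, let $h\in H$, and let $S$ and $S'$ be slaloms.
\begin{enumerate}
\item If $S_\beta\subseteq S'_\beta$ for all sufficiently large $\beta$, then $W_S(\sigma)\subseteq W_{S'}(\sigma)$.
\item $W_S(\sigma h)=W_{hS}(\sigma)$, and $W(\sigma h)=W(\sigma)$.
\item If $h$ fixes $S$ and $\tau$ is an $S$-name, then $\tau^{\sigma h}=\tau^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because the proper initial segments of $\sigma$ are in $V$. For (2), each of $(\sigma h)|S$ and $\sigma|hS$ can be computed from the other using $h$, and $S\mapsto hS$ permutes the slaloms. For (3), we have $(\sigma h)|S=\sigma|S$.
\end{proof}

\noindent The next two lemmas will give collection and separation respectively.

\begin{lemma}\label{lem:witness}
If $b\in W_\xi$ and $W\models\exists y\,\varphi(y,b)$, then $W\models\varphi(y,b)$ for some $y\in W_{\xi+1}$.
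\end{lemma}

\begin{proof}
Let $\dot b$ be an $X_\xi$-name for $b$. Choose a successor $\eta>\xi+1$ and $\gamma<\kappa$ such that $\sigma\res\gamma$ forces that $W(\dot\sigma)\models\varphi(y,\dot b)$ for some $y\in W_\eta(\dot\sigma)$. Let $\pi$ be any of the maps of Lemma~\ref{lem:group}, and let $h=h^{\gamma,\pi}$. The generic $\sigma h$ extends $\sigma\res\gamma$ and gives the same $b$ and the same $W$ as $\sigma$. So there is a witness in $W_\eta(\sigma h)=W_{hX_\eta}(\sigma)\subseteq W_{\xi+1}(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:invariant}
Suppose that $q\Vdash\dot x\subseteq W_\xi(\dot\sigma)$. Suppose also that $q\Vdash\dot x^{\dot\sigma h}=\dot x^{\dot\sigma}$ whenever $h\in H$ fixes $X_\xi$ and $\supp h$ is a bounded subset of $[\len q,\kappa)$. Then $q\Vdash\dot x\in W_\xi(\dot\sigma)$.
\end{lemma}

\begin{proof}
Let $\sigma\supseteq q$ be generic and let $x=\dot x^\sigma$. The set $x$ is contained in a rank initial segment of $W_\xi$. So for some $a\in V$ and some $\theta$, it is contained in the first $\theta$ elements of $L[a,t(\sigma),\sigma|X_\xi]$. Let $\la\tau_\rho\mid\rho<\theta\ra\in V$ list the corresponding $X_\xi$-names. Let $E$ be the set of $r\in t(\sigma)$ such that $r$ extends $q$ and $r_\beta\res X_\xi=\sigma_\beta\res X_\xi$ for all $\beta<\len r$. We claim that
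\[
x=\{\tau_\rho^\sigma\mid\rho<\theta\text{ and some }r\in E\text{ forces }\tau_\rho\in\dot x\}.
\]
This suffices, since $E$ and $\la\tau_\rho^\sigma\mid\rho<\theta\ra$ are in $W_\xi$, and the relevant part of the forcing relation is a set in $V$.

The inclusion from left to right holds because $E$ contains all long enough initial segments of $\sigma$. Conversely, suppose that $r\in E$ forces $\tau_\rho\in\dot x$. Let $h_\beta=\sigma_\beta^{-1}r_\beta$ for $\beta<\len r$, and let $h_\beta=\id$ otherwise. Then $h\in V$, and $h$ is simple because $r\in t(\sigma)$. It fixes $X_\xi$, and $\supp h\subseteq[\len q,\len r)$. Since $\sigma h$ extends $r$, we get $\tau_\rho^\sigma=\tau_\rho^{\sigma h}\in\dot x^{\sigma h}=x$.
\end{proof}

\begin{theorem}\label{th:ZFCminus}
$W\models\ZFCm$.
\end{theorem}

\begin{proof}
As $W$ is the union of a chain of transitive models of $\ZFC$, only separation and collection need proof. Let $a,b\in W_\xi$ have $X_\xi$-names $\dot a,\dot b$.

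For separation, let $\dot x$ name $\{y\in\dot a\mid W(\dot\sigma)\models\varphi(y,\dot b)\}$. By Lemma~\ref{lem:symmetry}, the hypotheses of Lemma~\ref{lem:invariant} hold for the empty condition. So $\dot x^\sigma\in W_\xi$.

For collection, suppose that $W\models\forall x\in a\,\exists y\,\varphi(x,y,b)$. By Lemma~\ref{lem:witness}, every $x\in a$ has a witness in $W_{\xi+1}$. By replacement in $V[\sigma]$, some rank initial segment of $W_{\xi+1}$ contains a witness for every $x\in a$, and it is an element of $W$.
\end{proof}

\section{Dependent choice and width in the union models}

\noindent We keep the notation of Section~\ref{sec:construction} and fix a generic $\sigma$.

\subsection{Dependent choice}

\begin{proposition}\label{prop:DCholds}
$W$ satisfies the $\DC_\gamma$-scheme for every infinite cardinal $\gamma<\delta$.
\end{proposition}

\begin{proof}
Suppose that $W\models\forall x\exists y\,\varphi(x,y,b)$, with $b\in W_\xi$. Recall that $\gamma\leq\kappa$ and $\xi+\gamma<\Theta$. For an ordinal $\theta$ and $\rho<\gamma$, let $B_\rho$ be the set of elements of $W_{\xi+\rho}$ of rank less than $\theta$. By Lemma~\ref{lem:witness} and a closure argument in $V[\sigma]$, we can choose $\theta$ of cofinality greater than $\kappa$ so that every $x\in B_\rho$ has a witness in $B_{\rho+1}$, for all $\rho<\gamma$. If $a\in V$ codes a long enough rank initial segment of $V$, then each $B_\rho$ is the $V_\theta$ of $L[a,t(\sigma),\sigma|X_{\xi+\rho}]$. Hence $\la B_\rho\mid\rho<\gamma\ra\in W_{\xi+\gamma}$.

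In $W$, well-order $\bigcup_{\rho<\gamma}B_\rho$, and recursively let $f(\rho)$ be the least $y\in B_{\rho+1}$ such that $\varphi(f\res\rho,y,b)$. To see that the recursion continues, note that $f\res\rho$ is a sequence of fewer than $\kappa$ elements of $B_\rho$. The set $B_\rho$ is well-orderable in $W_{\xi+\rho}$, and $\p$ adds no sequences of ordinals of length less than $\kappa$. So $f\res\rho\in W_{\xi+\rho}$, and then $f\res\rho\in B_\rho$ because $\cf\theta>\kappa$.
\end{proof}

\noindent For $z\colon\kappa\to I$, let $\bar z(\beta)=\sigma_\beta^{-1}(z(\beta))$. Put
\[
A=\{z\in W\mid z\colon\kappa\to I\text{ and }\bar z\text{ is simple}\}.
\]
Although this definition mentions $\sigma$, the class $A$ is definable in $W$ from $t(\sigma)$. Indeed, $\bar z$ is simple if and only if all its proper initial segments are, and this holds if and only if $\la p_\beta^{-1}(z(\beta))\mid\beta<\len p\ra$ is simple for every $p\in t(\sigma)$. For each $i\in I$, the function $c_i=\la\sigma_\beta(i)\mid\beta<\kappa\ra$ belongs to $A$, and $\bar c_i$ is constant with value $i$.

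\begin{lemma}\label{lem:bounded}
If $z\in A\cap W_\xi$, then $\bar z(\beta)\in X_{\xi+1}$ for all sufficiently large $\beta$.
\end{lemma}

\begin{proof}
Let $\tau$ be an $X_\xi$-name for $z$. The range of $\bar z$ is finite, so it lies in $X_\eta$ for some successor $\eta>\xi+1$. Some $\sigma\res\gamma$ forces that $\tau(\beta)\in\dot\sigma_\beta[X_\eta]$ for all $\beta$. Take $\pi$ from Lemma~\ref{lem:group} and evaluate this statement with the generic $\sigma h^{\gamma,\pi}$. The value of $\tau$ is still $z$, so $z(\beta)\in\sigma_\beta\pi[X_\eta]\subseteq\sigma_\beta[X_{\xi+1}]$ for all $\beta\geq\gamma$.
\end{proof}

\begin{proposition}\label{prop:DCfails}
The $\DC_\delta$-scheme fails in $W$. Hence $W$ is an intermediate model and $\dc(W)=\delta$.
\end{proposition}

\begin{proof}
Write $z<^*z'$ if $z(\beta)<z'(\beta)$ for all sufficiently large $\beta$. Since each $\sigma_\beta$ preserves the order of $I$, this is equivalent to $\bar z<^*\bar z'$. Let $\varphi(x,y)$ say that $y\in A$ and that $z<^*y$ for every $z\in A$ in the range of $x$. This relation is total in $W$: if $x\in W_\xi$, then by Lemma~\ref{lem:bounded} we can take $y=c_i$ for any $i\notin X_{\xi+1}$.

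The $\DC_\delta$-scheme would give a $<^*$-increasing sequence $\la z_\rho\mid\rho<\delta\ra$ of elements of $A$, belonging to some $W_\xi$. In $V[\sigma]$, take an ultrafilter on $\kappa$ containing all final segments, and let $i_\rho$ be the value which $\bar z_\rho$ takes on a set in the ultrafilter. Then $\la i_\rho\mid\rho<\delta\ra$ is strictly increasing. By Lemma~\ref{lem:bounded} it lies in $X_{\xi+1}\cong K$, contrary to Lemma~\ref{lem:order}(3).

Since $\ZFC$ proves the $\DC_\delta$-scheme, the power set axiom fails in $W$. The value of $\dc(W)$ follows from Proposition~\ref{prop:DCholds} and Lemma~\ref{lem:basic}.
\end{proof}

\subsection{Width}

\begin{proposition}\label{prop:width}
$\wid(W)=\lambda$.
\end{proposition}

\begin{proof}
If $\lambda=2^\kappa$, then $\wid(W)\leq\lambda$ by Theorem~\ref{th:upper}. Suppose that $\lambda\leq\kappa$. For $z\in A$, let $[z]$ consist of the functions $\kappa\to I$ which agree with $z$ on a final segment. This is a set in $W$, because $I^{<\kappa}\in V$. Every $\bar z$ is eventually constant, so
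\[
\{[z]\mid z\in A\}=\{[c_i]\mid i\in I\}.
\]
By Lemma~\ref{lem:bounded}, if $[c_i]\in W_\xi$, then $i\in X_{\xi+1}$. So this is a proper class of $W$, and all its subsets have size at most $\lambda$.

For the lower bound, in either case, let $\varphi(x,b)$ define a proper class $C$ of $W$, and let $\dot b$ be an $X_\xi$-name for $b$. If $C\subseteq W_{\xi+1}$, then $C$ has unbounded rank and is big. Otherwise there are a successor $\eta>\xi+1$, a name $\dot x$ and a condition $p\subseteq\sigma$ such that
\[
p\Vdash\dot x\in W_\eta(\dot\sigma)\setminus W_{\xi+1}(\dot\sigma)\ \text{ and }\ W(\dot\sigma)\models\varphi(\dot x,\dot b).
\]
Take the maps $\pi_j$ of Lemma~\ref{lem:group} for $\xi$ and $\eta$. Suppose that $h\in H$ has value $\id$ below $\len p$, and that each of its values is $\id$ or some $\pi_j$. Write $x_h=\dot x^{\sigma h}$. By Lemma~\ref{lem:symmetry},
\begin{equation}\label{eq:conjugate}
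x_h\in C\cap W_\eta\qquad\text{and}\qquad x_h\in W_{hX_\eta}\setminus W_{hX_{\xi+1}}.
\end{equation}
It is enough to find $\lambda$ distinct sets of the form $x_h$. They will all lie in one rank initial segment of $W_\eta$, whose intersection with $C$ is a set in $W$.

\smallskip
\noindent\emph{Case 1: $\lambda\leq\kappa$.} For $j\in J$, let $h^j=h^{\len p,\pi_j}$. If $j<j'$, then $W_{h^jX_\eta}\subseteq W_{h^{j'}X_{\xi+1}}$ by Lemmas~\ref{lem:group}(2) and~\ref{lem:symmetry}(1). So $x_{h^j}\neq x_{h^{j'}}$ by \eqref{eq:conjugate}. Since $|J|=\lambda$, we are done.

\smallskip
\noindent\emph{Case 2: $\lambda=2^\kappa$.} We first construct in $V$ disjoint sets $u_\alpha\subseteq[\len p,\kappa)$, for $\alpha<\kappa$, such that for every $\alpha$ and every slalom $S$,
\begin{equation}\label{eq:essential}
\text{if }S_\beta\subseteq X_{\xi+1}\text{ for all }\beta\in u_\alpha,\text{ then }p\Vdash\dot x\notin W_S(\dot\sigma).
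\end{equation}
Let $\dot y$ be forced by $p$ to be $\in$-minimal among the elements of the transitive closure of $\{\dot x\}$ which are not in $W_{\xi+1}(\dot\sigma)$. Thus $p$ forces that $\dot y$ is a subset, but not an element, of $W_{\xi+1}(\dot\sigma)$.

Given $q\leq p$ and $\gamma\in[\len q,\kappa)$, apply Lemma~\ref{lem:invariant} to an extension of $q$ of length $\gamma$. We obtain $k\in H$ such that $k$ fixes $X_{\xi+1}$, $\supp k$ is a bounded subset of $[\gamma,\kappa)$, and $q$ does not force $\dot y^{\dot\sigma k}=\dot y^{\dot\sigma}$. There are $\kappa$ pairs $(q,\alpha)$ with $q\leq p$ and $\alpha<\kappa$. By a recursion of length $\kappa$, choose such a $k_{q,\alpha}$ for each pair, so that the sets $\supp k_{q,\alpha}$ are pairwise disjoint. Let $u_\alpha=\bigcup_{q\leq p}\supp k_{q,\alpha}$.

Suppose that \eqref{eq:essential} fails for $\alpha$ and $S$. Since $W_S(\dot\sigma)$ is transitive, some $q\leq p$ forces $\dot y=\tau$ for an $S$-name $\tau$. The function $k=k_{q,\alpha}$ fixes $S$ and has value $\id$ below $\len q$. Therefore $q$ forces
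\[
\dot y^{\dot\sigma k}=\tau^{\dot\sigma k}=\tau^{\dot\sigma}=\dot y^{\dot\sigma},
\]
contrary to the choice of $k$. This proves \eqref{eq:essential}.

Now let $\pi$ be one of the $\pi_j$. For $w\subseteq\kappa$ in $V$, let $h^w$ have value $\pi$ on $\bigcup_{\alpha\in w}u_\alpha$ and value $\id$ elsewhere. Its range is finite, so $h^w\in H$. Suppose that $\alpha\in w\setminus w'$, and let $S=(h^{w'})^{-1}h^wX_\eta$. For $\beta\in u_\alpha$ we have $S_\beta=\pi[X_\eta]\subseteq X_{\xi+1}$. Applying \eqref{eq:essential} to the generic $\sigma h^{w'}$ gives
\[
x_{h^{w'}}\notin W_S(\sigma h^{w'})=W_{h^wX_\eta}(\sigma).
\]
By \eqref{eq:conjugate}, $x_{h^w}$ does belong to this model. So the $2^\kappa$ sets $x_{h^w}$ are distinct.
\end{proof}

\subsection{The classification}

We now drop the standing assumptions of Section~\ref{sec:construction}.

\begin{theorem}\label{th:main}
Suppose that $V\models\ZFC$, $\kappa$ is regular, and $G\subseteq\Add(\kappa,1)$ is $V$-generic. Let $\delta$ and $\lambda$ be infinite cardinals of $V[G]$, and compute all cardinal arithmetic there.
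\begin{enumerate}
\item There is an intermediate model $W$ with $\dc(W)=\delta$ if and only if $\delta$ is regular and $\omega_1\leq\delta\leq\kappa^+$.
\item Suppose that $\kappa>\omega$ and that $\lambda$ is not strictly between $\kappa$ and $2^\kappa$. There is an intermediate model $W$ with $\dc(W)=\delta$ and $\wid(W)=\lambda$ if and only if
\[
\delta\text{ is regular},\qquad \omega_1\leq\delta\leq\kappa^+,\qquad \delta\leq\lambda^+,\qquad \lambda\leq 2^\kappa.
\]
\end{enumerate}
The models can be taken to be definable in $V[G]$, with the same cardinals and cofinalities as $V[G]$.
\end{theorem}

\begin{proof}
We first show that the conditions are necessary. In $V$, the forcing has size $\mu=(\kappa^{<\kappa})^V$. In $V[G]$ we have $|\mu|=\kappa$ and $\kappa^+=(\mu^+)^V$. So Theorem~\ref{th:upper} gives $\omega_1\leq\delta\leq\kappa^+$ and $\lambda\leq2^\kappa$. By Lemma~\ref{lem:basic}, $\delta\leq(\lambda^+)^W\leq\lambda^+$, and $\delta$ is regular in $W$, hence in $V$. It remains regular in $V[G]$, either because $\delta=\kappa^+$ or because $\delta\leq\kappa$ and the forcing is ${<}\kappa$-closed.

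For sufficiency when $\kappa=\omega$, apply Theorem~\ref{th:cohen} to Zarach's model. Suppose that $\kappa>\omega$. Part (1) follows from part (2) with $\lambda=\kappa$. For part (2), use $\Add(\kappa,1)\cong\Add(\kappa,1)\times\Add(\kappa,1)$ to write $V[G]=V[G_0][G_1]$. The model $V[G_0]$ satisfies $\kappa^{<\kappa}=\kappa$, and has the same cardinals, cofinalities and value of $2^\kappa$ as $V[G]$. So the assumptions of Section~\ref{sec:construction} hold there, and $V[G]=V[G_0][\sigma]$ for some $\sigma$ which is generic over $V[G_0]$ for the resulting poset $\p$. By Theorem~\ref{th:ZFCminus} and Propositions~\ref{prop:DCfails} and~\ref{prop:width}, the model $W(\sigma)$ is as required.
\end{proof}

\noindent If we let $\kappa$ vary, no hypothesis on the continuum function is needed to describe all the pairs that occur.

\begin{corollary}
Let $W$ be a transitive model of $\ZFCm$ in which the power set axiom fails, contained in a transitive model of $\ZF$ with the same ordinals. Then $\delta=\dc(W)$ and $\lambda=\wid(W)$ exist, and in $W$ the cardinal $\delta$ is regular and $\omega_1\leq\delta\leq\lambda^+$.

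Conversely, if cardinals $\delta$ and $\lambda$ satisfy these conditions in $V\models\ZFC$ and $\alpha$ is an ordinal, then some set-forcing extension of $V$ has an intermediate model $W$ with $\dc(W)=\delta$, $\wid(W)=\lambda$ and $V_\alpha^W=V_\alpha$.
\end{corollary}

\begin{proof}
Some $\mathcal P(x)$ is a proper class of $W$, and Hartogs' theorem in the larger model shows that it is not big. Now apply Lemma~\ref{lem:basic} and Theorem~\ref{th:reflection}. For the converse, apply Theorem~\ref{th:main} with a regular $\kappa$ above $\lambda^+$ and $|V_\alpha|$.
\end{proof}

\noindent Within a fixed extension, one range of widths remains undecided.

\begin{question}
Suppose that $\kappa=\kappa^{<\kappa}$ is uncountable and $\lambda$ is a cardinal with $\kappa<\lambda<2^\kappa$. Must an extension by $\Add(\kappa,1)$ have an intermediate model $W$ with $\wid(W)=\lambda$?
\end{question}

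\end{document}
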